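\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Exponentially Protected Lattice Gauge Theories on Superconducting Circuits: Ground States and Quench Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of capacitively coupled superconducting qubits can imitate a $\mathbb Z_2$ lattice gauge theory (LGT), but existing analog schemes for this hardware either contain a large gauge-breaking term or leave the Gauss law unprotected. Here we show that one cosine modulation of the transverse field turns the gauge-breaking term in the scheme of Ge, Huang, Meng and Fan into an energy penalty that enforces the Gauss law. No qubit or coupler is added. For exchange coupling $J$ and modulation frequency $\Omega$, the circuit realizes the $\mathbb Z_2$ LGT with hopping $g=J^2/\Omega$. We prove that the Gauss law and the matter number survive for a time $g^{-1}\exp[c(\Omega/J)^{2/3}]$. The bound is independent of the system size, holds at any fixed ratio of electric field to hopping and at every energy, and tolerates arbitrary static or drive-periodic local imperfections of order $g$. For this class of imperfections it is sharp up to the constant $c$. The ground states of the effective Hamiltonian obey the Gauss law exactly. We also give a pulse sequence that, with the same always-on couplings, yields a stretched-exponential lifetime in any dimension and for any compact gauge group acting on finite-dimensional links.
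\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators give access to the real-time evolution of strongly interacting systems, where classical methods are weakest~\cite{Georgescu}. Superconducting circuits suit this task because every qubit has its own control lines. Their interactions are much less flexible: a standard device provides only a two-body exchange coupling between neighbors.

This restriction is serious for lattice gauge theories (LGTs)~\cite{Kogut}, which need multi-body interactions and a Gauss law at every site. One can compile the dynamics into gates~\cite{Mildenberger,Cobos}, build special circuits~\cite{Homeier21,Busnaina,Alcaine}, or solve the constraint and eliminate the matter field~\cite{Surace}. Ge, Huang, Meng and Fan~\cite{Ge} asked what an ordinary chain can do with explicit matter and gauge qubits. With staggered fields they obtained a $\mathbb Z_2$ LGT plus a gauge-breaking term as large as the hopping, and they found numerically an approximate Gauss law at strong field and low energy. An experiment followed~\cite{Wang}, and both papers left true gauge invariance as an open problem. Domanti \emph{et al.}~\cite{Domanti} later removed the leading gauge-breaking term of the $XY$ chain by a Floquet drive, but nothing in their scheme opposes the remaining errors. A large penalty on violations of the Gauss law would suppress such errors for exponentially long times~\cite{HalimehHauke,VanDamme}. This penalty, however, is itself a multi-body interaction.

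In this work we show that the chain of Ref.~\cite{Ge} already contains the penalty, and that a single drive tone isolates it. We prove that the driven circuit follows an exactly gauge-invariant Hamiltonian, in a weakly dressed basis, for a time that is stretched exponential in the drive frequency and independent of the system size. The result needs neither a strong electric field nor a low energy, and it is stable against coherent imperfections. We extend it to higher dimensions and non-Abelian groups. Finally, we show that the lifetime on the chain is sharp, and that no choice of fields conserves a strictly local generator exactly.

\section{The model}

We use the two-level description of the circuit adopted in Ref.~\cite{Ge},
\begin{equation}\label{XY}
H(t)=J\sum_{\langle i,k\rangle}(\sigma_i^+\sigma_k^-+\text{H.c.})+\sum_i\Big[\frac{V_i(t)}2\sigma^z_i+h_i(t)\sigma_i^x\Big],
\end{equation}
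with a fixed coupling $J>0$. Consider first a ring of $2L$ qubits, $L\ge3$. The odd qubits are the matter spins $s_j$ and the even qubits are the links $\tau_l$, $l=j+\frac12$. The target is
\begin{equation}\label{H1}
H_1=g\sum_j\big(s_j^+\tau^z_{j+\frac12}s^-_{j+1}+\text{H.c.}\big)+h\sum_l\tau_l^x ,
\end{equation}
which commutes with every $Q_j=\tau^x_{j-\frac12}s_j^z\tau^x_{j+\frac12}$. The gauge transformations are generated by the operators $-Q_j$, and \emph{physical} states are those invariant under them. We define
\begin{equation}
P_j=\frac{1+Q_j}2,\qquad N=\sum_jP_j,\qquad M=\sum_js_j^+s_j^- ,
\end{equation}
so that $N$ counts violations of the Gauss law (defects) and $M$ counts matter particles.

In Ref.~\cite{Ge}, $V_i=\Delta$ on the matter qubits, while $V_i=\lambda$ and $h_i=h$ on the links. Second-order perturbation theory then gives $H_1+H_2$ with $|g|=J^2/\Delta$. The unwanted term can be written as
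\begin{equation}\label{H2}
H_2=-\frac g2\sum_j\big(Q_j+\tau^y_{j-\frac12}s_j^z\tau^y_{j+\frac12}\big).
\end{equation}
Its first half is a Gauss-law penalty, and only its second half breaks gauge invariance.

To separate the two halves, we keep this layout and modulate the transverse field on the links:
\begin{equation}\label{drive}
h_l(t)=h+\frac{\varphi\Omega}2\cos\Omega t .
\end{equation}
By the familiar Bessel renormalization~\cite{Eckardt}, the drive multiplies $\tau^y$ on average by $\kappa=\mathcal J_0(\varphi)$ and leaves $\tau^x$ unchanged. The penalty comes from two $xx$ couplings, the hopping from one $xx$ and one $yy$ coupling, and the gauge-breaking term from two $yy$ couplings. Their weights therefore become $1$, $\kappa$ and $\kappa^2$. For small $\kappa$ this is the desired order.

To control all orders of perturbation theory, we pick a large integer $n$ and set
\begin{equation}\label{par}
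\nu=\frac J{\sqrt n},\qquad \Delta=(n-1)\nu,\qquad\lambda=2\nu,\qquad\Omega=n^2\nu,\qquad\mathcal J_0(\varphi)=-\frac1n ,
\end{equation}
with $\varphi$ just above the first zero $2.405$ of $\mathcal J_0$. All fields are then at most of order $\Omega$. The hopping and the dominant part of the Hamiltonian turn out to be
\begin{equation}\label{H0}
g=\frac\nu n=\frac{J^2}\Omega,\qquad H_0=\nu\,(nM+N).
\end{equation}
The hopping $g$, the defect energy $\nu$, the matter energy $n\nu$ and the drive quantum $\Omega$ are separated by successive factors of $n=(\Omega/J)^{2/3}$. A resonant process that changes $N$ or $M$ must therefore involve of order $n$ qubits.

We need some notation to state this precisely. An \emph{interaction} is a sum $A=\sum_XA_X$, where $A_X$ acts on a connected set $X$ of qubits and may depend piecewise continuously on time. Its local strength is
\begin{equation}
\|A\|_\mu=\max_i\sum_{X\ni i}e^{\mu|X|}\sup_t\|A_X(t)\| ,
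\end{equation}
and $U_A(t)$ is its propagator. A unitary $Y$ is an \emph{$a$-dressing} if $\|[Y,O]\|\le a|X|\|O\|$ whenever $O$ is supported on a set $X$. For small $a$ it changes every local operator only slightly.

We allow an unknown Hermitian imperfection $E(t)$, either static or periodic with the period $T$ of the drive. It may contain longer-range couplings, crosstalk and calibration errors. Fix any $\mu_0,b>0$ and assume
\begin{equation}\label{err}
\|E\|_{\mu_0}\le\eta g,\qquad\eta\le b,\qquad|h|\le bg .
\end{equation}
Let $U(t)$ be the propagator of $H(t)+E(t)$, up to a phase. Throughout, $c,C,\mu,n_0$ are positive constants that may change from line to line. They depend on $\mu_0$, $b$ and the local geometry, but not on $n$, the system size, the time or the state.

\begin{theorem}\label{chain}
Choose the fields as in Eqs.~\eqref{drive} and \eqref{par} with $n\ge n_0$, and let $T=2\pi/\Omega$. At the times $t=0,T,2T,\dots$,
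\begin{equation}\label{nf}
U(t)=Y\,e^{-iH_0t}\,U_{D+R}(t)\,Y^\dagger .
\end{equation}
Here $Y$ is an $a$-dressing with $a=C/\sqrt n$, the interaction $D$ is static, each of its terms commutes with $N$ and $M$, and
\begin{equation}\label{bounds}
\|D-H_1\|_\mu\le Cg\,(\eta+1/n),\qquad\|R\|_0\le Cg\,e^{-cn}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{AppA}. It also applies when $h$ varies from link to link. Conjugation by $\tau^z_l$ reverses $h$ on the link $l$ and $Q_j$ at its two ends. Any sector with an even number of static charges can therefore be simulated by choosing the signs of $h$.

A similar statement holds for general LGTs. Let the qubits of Eq.~\eqref{XY} occupy a graph in which balls of radius $\ell$ contain at most $C(1+\ell)^d$ vertices. For each constraint $v$, let $G_v$ be a unitary representation of a compact group on a connected set of at most $r$ qubits. We assume that different $G_v$ commute and that each qubit belongs to at most $r$ of these sets. Let $1-P_v$ project on the vectors invariant under $G_v$, and put $N=\sum_vP_v$. The target is now any Hermitian interaction $H_1=g\sum_XH_X$ with $\|H_X\|\le1$ and $|X|\le r$, whose terms commute with all $G_v$.

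This class includes $\mathbb Z_2$ theories with matter and plaquette terms, finite non-Abelian groups, and $U(1)$ and $SU(2)$ quantum link models with hard-core bosonic matter. Unused states of a multi-qubit register can be excluded by further $\mathbb Z_2$ constraints.

\begin{theorem}\label{general}
For each such theory and $n\ge n_0$, there are piecewise constant fields of size at most $Cn^3J$ and period $T\in[c/J,C/J]$ with the following property. Put $g=1/(n^2T)$ and $H_0=2\pi ngN$. For every imperfection obeying Eq.~\eqref{err}, Eqs.~\eqref{nf} and \eqref{bounds} hold with $a=C/n$ and with a static $D$ whose terms commute with $N$. The couplings stay on at all times, and no ancillas are used.
\end{theorem}

The sequence, constructed in Appendix~\ref{AppC}, applies the kick $e^{-2\pi iN/n}$ once per period. Kicks by gauge transformations~\cite{Tran} give phases that can cancel between a few defects. This kick gives every defect the same phase, so no cancellation occurs until $n$ defects are created together.

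In both cases, let $H_G$ be the average of $GDG^\dagger$ over all gauge transformations $G$. It is exactly gauge invariant. If $\psi$ is physical, then so is $D\psi$, because $[D,N]=0$. Hence $GDG^\dagger\psi=D\psi$, and $H_G=D$ on the physical sector. The averaging fixes $H_1$ and enlarges supports by a bounded distance, so
\begin{equation}\label{HG}
\|H_G-H_1\|_\mu\le Cg\,(\eta+1/n).
\end{equation}
On the chain, if the gauge average of $E$ vanishes, $\eta$ can be replaced here by $\eta/\sqrt n$ (Appendix~\ref{AppA}). A purely gauge-breaking imperfection as large as the hopping then drops out as $n$ grows.

\section{Ground-state Gauss law}

We return to the chain. As in Ref.~\cite{Ge}, we drop the large conserved term proportional to $M$. We set the filling by a chemical potential $|u|\le bg$, so that the effective Hamiltonian is $H_{\rm eff}=\nu N+D-uM$.

\begin{theorem}\label{gs}
Let $\mathcal E_0$ be the lowest energy of $H_G-uM$ in the physical sector. For $n\ge n_0$,
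\begin{equation}
H_{\rm eff}\ge\mathcal E_0+(n-C)\,gN .
\end{equation}
Hence every ground state of $H_{\rm eff}$, and every eigenstate less than $(n-C)g$ above it, satisfies $Q_j=-1$ for all $j$.
\end{theorem}

The proof is in Appendix~\ref{AppD}. In these states the charge of an interval and the flux through its ends obey
\begin{equation}
\prod_{k=i}^j(-s_k^z)\,\psi=\tau^x_{i-\frac12}\tau^x_{j+\frac12}\,\psi .
\end{equation}
In Ref.~\cite{Ge} the corresponding relation is approximate, and it appears only in the dimer phase, $h\gtrsim1.245\,g$. Here it is exact for intervals of any length, down to $h=0$.

\section{Quench dynamics}

An experiment starts from a product state and measures bare operators under the full driven Hamiltonian. Let $\rho(t)$ be the measured defect density, that is, the average of $\langle P_v\rangle$ over $v$. For an observable $O$, write $O_G(t)$ and $O_1(t)$ for its Heisenberg evolutions under $H_0+H_G$ and $H_0+H_1$. The term $H_0$ drops out when it commutes with $O$, as it does for $s^z_j$, $\tau^x_l$ and $Q_j$ on the chain. The constant $C_O$ may depend also on $\|O\|$ and on the size of its support.

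\begin{theorem}\label{dyn}
In the setting of Theorem~\ref{chain} (with $d=1$) or Theorem~\ref{general}, the following hold at the times $t=0,T,2T,\dots$ with $gt\le e^{cn}$.

(a) For every initial state,
\begin{equation}\label{rho}
\big|\sqrt{\rho(t)}-\sqrt{\rho(0)}\big|\le Ca .
\end{equation}
On the chain this holds also at intermediate times, and also for the matter density.

(b) If the initial state is $Y\psi$ with $\psi$ physical, then
\begin{equation}\label{ren}
\big|\langle YOY^\dagger\rangle_t-\langle\psi|O_G(t)|\psi\rangle\big|\le C_O\,e^{-cn}.
\end{equation}

(c) For bare observables and arbitrary states,
\begin{equation}\label{bare}
\|U(t)^\dagger OU(t)-O_1(t)\|\le C_O(1+gt)^d\big[a+(\eta+1/n)gt\big].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{AppD}. By (a), any physical initial state of the chain has
\begin{equation}
\rho(t)\le C(J/\Omega)^{2/3}\qquad\text{for}\qquad t\le g^{-1}\exp\big[c(\Omega/J)^{2/3}\big].
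\end{equation}
On a general lattice, $\rho(t)\le Cg/J$ for $t\le g^{-1}\exp(c\sqrt{J/g})$. These small densities come from the dressing. By (b) with $O=P_v$, each dressed constraint is violated only with probability $Ce^{-cn}$. Part (b) also says that the circuit follows the gauge theory $H_G$ throughout this time. Part (c) says that the bare dynamics converges to that of $H_1$ at fixed $gt$ as $\eta$ and $1/n$ tend to zero.

For comparison, take a simulator that produces $H_1$ perfectly but has no penalty. Put $h=0$ and add a small detuning $\xi g\sum_l\tau^z_l$ of the links. It commutes with $H_1$ and rotates each $\tau^x_l$ toward $\tau^y_l$ by the angle $2\xi gt$. The terms of $Q_j(t)$ that contain a $\tau^y$ anticommute with some $Q_k$, so they have zero expectation in a physical state. Thus $\rho(t)=\frac12\sin^2(2\xi gt)$, and the Gauss law fails in the inverse of the imperfection strength. In our scheme, a device with imperfections of strength $w\ll J$ allows $n\sim(J/w)^{2/3}$. The lifetime then grows from $w^{-1}$ to $w^{-1}\exp[c(J/w)^{2/3}]$.

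Two facts limit further improvement.

\begin{theorem}\label{limits}
(a) Take the ring~\eqref{XY} with arbitrary fields. If $O(t)$ is supported on a fixed interval of at most $2L-2$ qubits and $\partial_tO+i[H,O]=0$, then $O$ is a multiple of the identity.

(b) For every $\mu_0$ there is a $b$ with the following property. In the setting of Theorem~\ref{chain}, with $L$ a multiple of $4n$, there are an imperfection obeying Eq.~\eqref{err} and an initial state such that $\rho(0)\le C/n$ and $\rho(t)\ge1-C/\sqrt n$ at some time $t\le e^{Cn}/g$.
\end{theorem}

Thus no strictly local gauge generator of this chain is conserved at all times, and the worst-case lifetime of our scheme is $g^{-1}e^{\Theta(n)}$. Both parts are proved in Appendix~\ref{AppE}.

\section{Summary}

We have shown that one drive tone converts the circuit of Ref.~\cite{Ge} into a $\mathbb Z_2$ LGT that protects its own Gauss law. The effective Hamiltonian has exactly physical ground states. After a quench, the circuit follows a gauge-invariant Hamiltonian for a stretched-exponential time, at any system size and in the presence of coherent imperfections. Bounded single-qubit pulses give the same kind of protection in any dimension.

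The closest scheme on the same hardware is that of Ref.~\cite{Domanti}. Its hopping has the same scaling $J^2/\Omega$, but it is gauge invariant only to second order and has no penalty. The circuit of Ref.~\cite{Homeier21} uses two oscillators per link and a coupling of reversed sign, and assumes that gauge-breaking errors are negligible. Ref.~\cite{VanDamme} gives size-independent exponential lifetimes, including counterparts of Theorem~\ref{dyn}(b,c), when the multi-body penalty and the target interaction are both supplied. For the simpler single-body terms and pseudogenerators~\cite{Single,LPG}, the exponential guarantee requires coefficient sequences whose dynamic range grows with the system size. Two-body Ising protection has been studied numerically~\cite{Homeier25}, and the recent Floquet protocol of Ref.~\cite{Fu} gives lifetimes algebraic in the frequency. To our knowledge, Theorems~\ref{chain}, \ref{general} and \ref{dyn} are the first size-independent, stretched-exponential guarantees in which both the gauge theory and its protection come from fixed exchange couplings and single-qubit fields, without ancillas. The averaging method in our proofs is due to Refs.~\cite{ADHH,EBN,EHD}.

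Our bounds are asymptotic and their constants are not optimized. How well the scheme performs at moderate $n$ is a question for numerics and experiment. Like Ref.~\cite{Ge}, we neglect decoherence and higher transmon levels, so the fields must stay well below the anharmonicity. It would also be useful to replace the pulses of Theorem~\ref{general} by a few continuous tones in two dimensions.

\appendix

\section{Derivation of the Effective Hamiltonian}\label{AppA}

We prove Theorem~\ref{chain}, using the general estimates of Appendix~\ref{AppB}. The norm index $\mu$ is lowered a bounded number of times along the way.

\emph{Exact transformations.} Put $f=\varphi\sin\Omega t$ and $K(t)=\exp(-\frac i2f\sum_l\tau_l^x)$. Define
\[
e_j=\tfrac12\big(\tau^x_{j-\frac12}+\tau^x_{j+\frac12}\big),\qquad p_{j+\frac12}=\tfrac12\big(s^y_j+s^y_{j+1}\big),
\]
both with eigenvalues $0,\pm1$. In the frame $K$ the Hamiltonian is
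\[
H_c+h\sum_l\tau^x_l+B\cos f+B'\sin f+K^\dagger EK,
\]
where
\begin{equation}
H_c=\sum_j\Big(\frac\Delta2s_j^z+Je_js_j^x\Big),\qquad B=\sum_l(Jp_l\tau_l^y+\nu\tau_l^z),\qquad B'=\sum_l(\nu\tau^y_l-Jp_l\tau_l^z).
\end{equation}
Let $\tan(\theta/2)=n^{-1/2}$, so that $\cos\theta=\frac{n-1}{n+1}$, $\sin\theta=\frac{2\sqrt n}{n+1}$ and $\tan\theta=2J/\Delta$. Define
\begin{equation}
W=\exp\Big(-\frac{i\theta}2\sum_je_js_j^y\Big)=\exp\Big(-\frac{i\theta}2\sum_lp_l\tau_l^x\Big).
\end{equation}
This unitary commutes with every $\tau^x_l$ and $s^y_j$.

The first form of $W$ rotates $s_j$ about $y$ by $\theta e_j$, which diagonalizes $H_c$. The resulting field $(\Delta^2/4+J^2e_j^2)^{1/2}$ equals $(n\pm1)\nu/2$ when $\tau^x_{j-\frac12}\tau^x_{j+\frac12}=\pm1$. Hence
\begin{equation}
W^\dagger H_cW=\frac\nu2\sum_j(ns^z_j+Q_j)=H_0+\text{const}.
\end{equation}

The second form gives $W^\dagger\tau^y_lW=\tau_l^y\cos\theta p_l-\tau_l^z\sin\theta p_l$ and $W^\dagger\tau^z_lW=\tau_l^z\cos\theta p_l+\tau_l^y\sin\theta p_l$. For $p_l=0$ the $l$th term of $B$ stays $\nu\tau^z_l$. For $p_l=\pm1$ it becomes $Jp_l\tau^y_l-\nu\tau^z_l$, because $J\cos\theta+\nu\sin\theta=J$ and $\nu\cos\theta-J\sin\theta=-\nu$. Since $2p_{j+\frac12}^2-1=s^y_js^y_{j+1}$, we obtain
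\begin{equation}
W^\dagger BW=J\sum_lp_l\tau_l^y-\nu\sum_js_j^y\tau^z_{j+\frac12}s^y_{j+1}.
\end{equation}

Now expand $e^{if}=\sum_m\mathcal J_m(\varphi)e^{im\Omega t}$. Use $\mathcal J_0(\varphi)=-1/n$ and $s_j^ys_{j+1}^y=s_j^+s_{j+1}^--s_j^+s_{j+1}^++\text{H.c.}$ Up to a constant, the Hamiltonian in the frame $KW$ is exactly
\begin{equation}\label{exact}
H_0+H_1+W^\dagger K^\dagger EKW+\sum_{m\in\mathbb Z}F_me^{im\Omega t},
\end{equation}
with
\begin{equation}
F_0=-\frac Jn\sum_lp_l\tau_l^y-g\sum_j\big(s_j^+\tau^z_{j+\frac12}s^+_{j+1}+\text{H.c.}\big).
\end{equation}
For even $m\ne0$ we have $F_m=\mathcal J_m(\varphi)W^\dagger BW$, and for odd $m$ we have $F_m=-i\mathcal J_m(\varphi)W^\dagger B'W$. In particular,
\begin{equation}\label{parity}
F_{-m}=(-1)^mF_m .
\end{equation}

\emph{Removal of the fast terms.} In the interaction picture of $H_0$, Eq.~\eqref{exact} becomes $H_1+E_I(t)+F(t)$. Here $E_I$ is the transformed imperfection, with $\|E_I\|_\mu\le C\eta g$ by Eq.~\eqref{spread}, and
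\[
F(t)=\sum_{m,\omega}F_{m,\omega}e^{i(m\Omega+\omega)t},\qquad e^{iH_0t}F_me^{-iH_0t}=\sum_\omega F_{m,\omega}e^{i\omega t}.
\]
Each term of $F_m$ acts on one link and its two ends, so it changes $M$ and $N$ by at most $2$. Thus $\omega$ takes at most $25$ values, and $|\omega|\le(2n+2)\nu<\Omega/2$ for $n\ge5$. Each term of $F_0$ changes $M$, and changes $N$ by at most $1$. So $|\omega|\ge(n-1)\nu$ when $m=0$.

All $F_{m,\omega}$ have bounded range. Moreover $\|F_{0,\omega}\|_\mu\le CJ/n$ and $\|F_{m,\omega}\|_\mu\le CJ|\mathcal J_m(\varphi)|$, with $\sum_m|\mathcal J_m(\varphi)|\le C$. The zero-mean primitive of $F$ therefore satisfies
\begin{equation}
S(t)=\sum_{m,\omega}\frac{F_{m,\omega}e^{i(m\Omega+\omega)t}}{i(m\Omega+\omega)},\qquad\|S\|_\mu\le C\Big(\frac J\Omega+\frac{J}{n^2\nu}\Big)\le Cn^{-3/2}.
\end{equation}
Let $V(t)$ be the Hamiltonian in the further frame $e^{-iS(t)}$. Since $g=Jn^{-3/2}$, Eqs.~\eqref{series} and \eqref{frame} give
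\begin{equation}\label{V}
\big\|V-H_1-E_I-\tfrac i2[S,F]\big\|_\mu\le Cgn^{-3/2},\qquad\|V\|_\mu\le Cg .
\end{equation}

We denote time averages by a bar. Because $|\omega|<\Omega/2$, two frequencies $m\Omega+\omega$ and $m'\Omega+\omega'$ cancel only if $m'=-m$ and $\omega'=-\omega$. So
\begin{equation}
\overline{\tfrac i2[S,F]}=\frac12\sum_{m,\omega}\frac{[F_{m,\omega},F_{-m,-\omega}]}{m\Omega+\omega}.
\end{equation}
The part with $m=0$ has norm at most $C(J/n)^2/(n\nu)=Cg/n$. For $m\neq0$, replacing the denominator by $m\Omega$ costs at most $CJ^2n\nu/\Omega^2=Cg/n$. What remains vanishes for each $m$. Indeed, by Eq.~\eqref{parity} it is proportional to $\sum_\omega[F_{m,\omega},F_{m,-\omega}]$, which changes sign under $\omega\to-\omega$. We conclude that
\begin{equation}\label{Vbar}
\|\overline V-H_1-\overline{E_I}\|_\mu\le Cg/n .
\end{equation}

\emph{All orders.} Put $\Gamma=e^{iH_0T}=e^{2\pi i(nM+N)/n^2}$. The Hamiltonian~\eqref{exact} is $T$-periodic, so $H_1$, $E_I$, $F$, $S$ and $V$ are covariant in the sense of Eq.~\eqref{cov}. They have the period $T_*=n^2T=2\pi/\nu$, and $T_*\|V\|_\mu\le C/n$. The Lemma of Appendix~\ref{AppB} gives $D$, $R$ and a $(C/n)$-dressing $Y_1(t)$. Together with Eq.~\eqref{Vbar}, it yields the bounds~\eqref{bounds}.

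Each $D_X$ commutes with $\Gamma$. It can therefore change $(M,N)$ by $(\delta M,\delta N)$ only if
\[
n\,\delta M+\delta N\equiv0\pmod{n^2}.
\]
Also $|\delta M|\le|X|$ and $|\delta N|\le2|X|$. Suppose $|X|<n/2$. Reduction modulo $n$ gives $\delta N=0$. Then $n$ divides $\delta M$, so $\delta M=0$. The terms with $|X|\ge n/2$ have $\|\cdot\|_0$ at most $e^{-\mu n/2}\|D\|_\mu$, and we move them into $R$. This preserves Eq.~\eqref{bounds}.

Collecting the frames, we find for all $t$
\begin{equation}\label{allt}
U(t)=K(t)Y(t)e^{-iH_0t}U_{D+R}(t)Y(0)^\dagger,\qquad Y(t)=We^{-iH_0t}e^{-iS(t)}Y_1(t)e^{iH_0t}.
\end{equation}
By covariance, $Y(t)$ is $T$-periodic. It is a $(C/\sqrt n)$-dressing, the largest contribution coming from $W$. Since $K=1$ at multiples of $T$, Theorem~\ref{chain} follows with $Y=Y(0)$. \qed

Finally, on the chain the gauge average does not increase norms, and it commutes with conjugation by $K$ and by $e^{iH_0t}$. By Eq.~\eqref{series}, conjugation by $W$ changes $K^\dagger EK$ by at most $C\theta\eta g$. If the gauge average of $E$ vanishes, that of $\overline{E_I}$ is therefore at most $C\eta g/\sqrt n$. This proves the statement after Eq.~\eqref{HG}.

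\section{Analytical Methods}\label{AppB}

The scheme below is that of Abanin, De Roeck, Ho and Huveneers~\cite{ADHH}, with the emergent discrete symmetry of Refs.~\cite{EBN,EHD}; see also Ref.~\cite{Gallone}. We include the proof because we need constants that do not depend on the order of the symmetry.

\emph{Commutators.} Assign $[A_X,B_{X'}]$ to $X\cup X'$ when the two sets meet. For $0<\delta\le\mu$,
\[
\|[A,B]\|_{\mu-\delta}\le\frac4{e\delta}\|A\|_\mu\|B\|_\mu .
\]
To see this, fix a qubit $i$. For $X\ni i$, the sum over all $X'$ meeting $X$ contributes at most $2|X|e^{(\mu-\delta)|X|}\|A_X\|\|B\|_\mu$, and $|X|e^{-\delta|X|}\le1/(e\delta)$. The case $X'\ni i$ is symmetric. Applying the bound $k$ times with $\delta/k$, and using $k^k\le e^kk!$, gives
\begin{equation}\label{series}
\frac1{k!}\|\ad_S^kA\|_{\mu-\delta}\le x^k\|A\|_\mu,\qquad x=\frac{4\|S\|_\mu}\delta .
\end{equation}

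\emph{Changes of frame.} If $\dot S=F$, the Hamiltonian $A+F$ becomes, in the frame $e^{-iS}$,
\begin{equation}\label{frame}
e^{i\ad_S}(A+F)-\int_0^1e^{iy\ad_S}F\,dy=A+\sum_{k\ge1}\frac{(i\ad_S)^k}{k!}\Big(A+\frac k{k+1}F\Big).
\end{equation}
Since $\|[e^{-iS},O]\|\le\|[S,O]\|$, the unitary $e^{-iS}$ is a $2\|S\|_0$-dressing. The parameters of dressings add under products.

Conjugation by a local circuit $\mathcal U$ of bounded depth enlarges each support by a bounded distance. This covers $W$, and it covers $e^{iH_0t}$ for all $t$, because the terms of $H_0$ commute. If balls of that radius have at most $q$ qubits, then
\begin{equation}\label{spread}
\|\mathcal UA\,\mathcal U^\dagger\|_{\mu/q}\le q\|A\|_\mu ,
\end{equation}
and an $a$-dressing is conjugated to a $qa$-dressing.

\begin{lemma}
Let $V(t)$ be a Hermitian interaction of period $T_*$, with $\|V\|_{2\mu}\le v$ and $\epsilon:=vT_*\le\mu/256$. Suppose that, for some unitary $\Gamma$ and time $T$, it is covariant:
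\begin{equation}\label{cov}
V_X(t+T)=\Gamma V_X(t)\Gamma^\dagger\quad\text{for all }X,t .
\end{equation}
Then $U_V(t)=Y_1(t)U_{D+R}(t)Y_1(0)^\dagger$, where $Y_1(t)$ is an $8\epsilon$-dressing with $Y_1(t+T)=\Gamma Y_1(t)\Gamma^\dagger$, the interaction $D$ is static, each $D_X$ commutes with $\Gamma$, and
\[
\|D-\overline V\|_\mu\le256\,\epsilon v/\mu,\qquad\|R\|_\mu\le2v\,2^{-\mu/(256\epsilon)} .
\]
\end{lemma}

\begin{proof}
At step $k$ write the Hamiltonian as $D_k+R_k(t)$, with $D_k$ static and $\overline{R_k}=0$. We start from $D_0=\overline V$. Let $S_k$ be the zero-mean primitive of $R_k$, so that $\|S_k\|\le T_*\|R_k\|$. By Eq.~\eqref{frame}, the frame $e^{-iS_k}$ gives $D_k+Z_k(t)$, where $Z_k$ is the series. Set $D_{k+1}=D_k+\overline{Z_k}$ and $R_{k+1}=Z_k-\overline{Z_k}$. Averages, zero-mean primitives and commutators all preserve Eq.~\eqref{cov}, and a static covariant term commutes with $\Gamma$.

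We lower the norm index by $\delta_0=\mu/2$ at step $0$, and by $\delta_k=128\epsilon$ at the steps $1\le k\le k_*=\lfloor\mu/(256\epsilon)\rfloor$. The index thus stays at least $\mu$. Let $r_k$ be the norm of $R_k$ at the current index, and assume inductively that $r_k\le2v$ and $\|D_k\|\le2v$. Then $x\le4T_*r_k/\delta_k\le1/16$ in Eq.~\eqref{series}, and
\[
\|Z_k\|\le2x\cdot4v\le32\,\epsilon r_k/\delta_k,\qquad r_{k+1}\le2\|Z_k\| .
\]
Step $0$ gives $\|Z_0\|\le128\epsilon v/\mu$ and $r_1\le256\epsilon v/\mu\le v$. Later steps give $\|Z_k\|\le r_k/4$ and $r_{k+1}\le r_k/2$. Hence $\sum_k\|Z_k\|\le256\epsilon v/\mu\le v$, which closes the induction. Take $D=D_{k_*+1}$, $R=R_{k_*+1}$ and $Y_1=e^{-iS_0}\cdots e^{-iS_{k_*}}$. Then $\|R\|_\mu\le2^{-k_*}v$ and $\sum_k\|S_k\|_0\le4\epsilon$.
\end{proof}

\emph{Locality.} We use the Lieb--Robinson bound in the following form~\cite{NSY}. Let $A$ be static with $\|A\|_\mu\le Cg$, and put $O_A(t)=e^{iAt}Oe^{-iAt}$ for $t\ge0$. For each $\ell\ge0$ there is an operator $O^{(\ell)}$, supported within distance $\ell$ of the support of $O$, such that $\|O^{(\ell)}\|\le\|O\|$ and $\|O_A(t)-O^{(\ell)}\|\le C_Oe^{Cgt-c\ell}$.

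Write $O_A(t)$ as a telescoping sum of the $O^{(\ell)}$, starting at $\ell=\lceil Cgt/c\rceil$. The norms of the pieces, weighted by the sizes of their supports, sum to at most $C_O(1+gt)^d$. For an $a$-dressing $Y$ and an interaction $B$, it follows that
\begin{align}
\|[Y,O_A(t)]\|&\le C_O(1+gt)^d\,a,\label{LR1}\\
\|U_{A+B}(t)^\dagger OU_{A+B}(t)-O_A(t)\|&\le\int_0^t\|[B(t'),O_A(t-t')]\|\,dt'\le C_O(1+gt)^d\,t\,\|B\|_0 .\label{LR2}
\end{align}

\section{General Lattices and Gauge Groups}\label{AppC}

We prove Theorem~\ref{general}.

\emph{The ideal period.} Sort the terms $H_X$ into a bounded number of groups, so that supports in one group are disjoint and non-adjacent. Let $H^{(\alpha)}$ be the sum over group $\alpha$, and sort the $P_v$ in the same way. One period should implement
\begin{equation}\label{ideal}
\Gamma^\dagger\prod_\alpha e^{-iH^{(\alpha)}/n^2},\qquad\Gamma=e^{2\pi iN/n}=\prod_ve^{2\pi iP_v/n}.
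\end{equation}
Any unitary on at most $r$ qubits is an exact product of a bounded number of CNOT and single-qubit gates~\cite{Barenco}. On a connected set the CNOTs can be placed on edges, by using swaps. A CNOT equals $e^{-i\pi\sigma^x\sigma^x/4}$ up to single-qubit gates. So Eq.~\eqref{ideal} consists of a bounded number of layers. Each layer contains either rotations about $x$ and $z$, or gates $e^{-i\pi\sigma^x\sigma^x/4}$ on disjoint, non-adjacent edges. We include at least one layer of the second kind, possibly empty.

\emph{The fields.} Put $\omega=8n^3J$. A rotation layer takes the time $\pi/\omega$, with fields of size at most $\omega$. The coupling and $E$ act as errors during it.

For an entangling layer, call the ends of the chosen edges active. Choose bounded positive integers $\chi_i$ that differ on neighboring qubits. For the time $\pi/(2J)$, apply $\frac12\chi_i\omega\sigma_i^x$ to the active qubits and $\frac12\chi_i\omega\sigma_i^z$ to the others. These fields alone generate the identity over the layer.

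In their rotating frame, the coupling on an edge $\langle i,k\rangle$ has the frequencies $(\epsilon_i\chi_i+\epsilon_k\chi_k)\omega$ with $\epsilon_i,\epsilon_k\in\{0,\pm1\}$. Such a frequency vanishes only for the spin components along both fields. The mean coupling is therefore $\frac J2\sigma^x_i\sigma_k^x$ on the chosen edges and zero elsewhere, and it generates the desired layer.

Let $F$ be the oscillating part of the coupling. Its primitive $S=\int_0^tF$ vanishes at both ends of the layer, and $\|S\|_\mu\le C/n^3$. By Eqs.~\eqref{series} and \eqref{frame}, the Hamiltonian in the frame $e^{-iS}$ is the mean coupling plus an error of norm at most $C(J/n^3+\eta g)$.

The total period $T$ lies in $[c/J,C/J]$. In every layer of either kind, the duration times the norm of the error is at most $C(\eta+1/n)/n^2$.

\emph{Averaging.} Pass to the interaction picture of the ideal layers. Then $U(T)$ is the unitary~\eqref{ideal} multiplied on the right by an error propagator. By Eq.~\eqref{spread}, its generator obeys the same bound in each layer. Rescale the error generators of the layers, followed by the $H^{(\alpha)}$, to equal consecutive subintervals of $[0,T)$. Since $gT=1/n^2$, this gives an interaction $A(t)$ with
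\[
U(T)=\Gamma^\dagger U_A(T),\qquad\|A\|_\mu\le Cg,\qquad\|\overline A-H_1\|_\mu\le Cg(\eta+1/n).
\]
Define $V(t)=\Gamma^kA(t-kT)\Gamma^{-k}$ for $kT\le t<(k+1)T$. Then $U(kT)=\Gamma^{-k}U_V(kT)$. The interaction $V$ is covariant and has period $T_*=nT$. By Eq.~\eqref{spread}, and because the terms of $H_1$ commute with $\Gamma$, it obeys the same two bounds as $A$.

The Lemma applies with $\epsilon\le CgnT=C/n$. Since $Y_1(kT)=\Gamma^kY_1(0)\Gamma^{-k}$ and $\Gamma=e^{iH_0T}$, we obtain Eqs.~\eqref{nf} and \eqref{bounds} with $Y=Y_1(0)$.

Each $D_X$ conserves $N$ modulo $n$ and changes it by at most $r|X|$. So it commutes with $N$ when $|X|<n/r$. The other terms have $\|\cdot\|_0$ at most $Cge^{-\mu n/r}$, and we move them into $R$. \qed

\section{Ground States and Time Evolution}\label{AppD}

\begin{proof}[Proof of Theorem~\ref{gs}]
Absorb $-uM$ into $D$. The pairs $(Q_j,s^x_j)$ satisfy the Pauli relations of $L$ independent qubits. The Hilbert space is therefore the tensor product of these defect qubits and a copy of the physical sector.

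Let $N_X$ be the sum of $P_j$ over those $j$ for which the support of $Q_j$ meets $X$. The term $D_X$ acts trivially on all other defect qubits, so it commutes with $N_X$. Let $D'_X$ be its block with $N_X=0$, tensored with the identity on the defect qubits. Then $D_X-D_X'$ is Hermitian, vanishes where $N_X=0$, and has norm at most $2\|D_X\|$. Hence $D_X\ge D'_X-2\|D_X\|N_X$.

Each $Q_j$ acts on three qubits, so summing over $X$ gives $D\ge D'-6\|D\|_0N$. The operator $D'=\sum_XD'_X$ is the restriction of $D$ to the physical sector, tensored with the identity. Thus $D'\ge\mathcal E_0$. The claim follows from $\nu=ng$, $\|D\|_0\le Cg$ and $[H_{\rm eff},N]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyn}]
(a) In a state $\phi$, the quantity $\sqrt\rho$ is the root mean square of the numbers $\|P_v\phi\|$. Applying $Y$ or $Y^\dagger$ changes each of them by at most $\|[Y,P_v]\|\le Ca$, and so changes $\sqrt\rho$ by at most $Ca$. The factor $e^{-iH_0t}$ leaves $\rho$ unchanged. Under $D+R$ we have $|\dot\rho|\le C\|R\|_0$, because $[D,N]=0$. This changes $\sqrt\rho$ by at most $(Cgte^{-cn})^{1/2}$, which is at most $Ca$ for $gt\le e^{cn/2}$. On the chain, use Eq.~\eqref{allt} and note that $K$ commutes with $N$ and $M$. The same argument applies to the projectors $s_j^+s_j^-$.

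(b) The operator $O'=e^{iH_0t}Oe^{-iH_0t}$ has bounded support, and $\langle YOY^\dagger\rangle_t=\langle\psi|U_{D+R}^\dagger O'U_{D+R}|\psi\rangle$. By Eq.~\eqref{LR2}, dropping $R$ costs at most $C_O(1+gt)^{d+1}e^{-cn}$. Moreover $e^{-iDt}\psi=e^{-iH_Gt}\psi$ and $[H_G,H_0]=0$. This proves Eq.~\eqref{ren} with a smaller $c$.

(c) Insert Eq.~\eqref{nf} into $U^\dagger OU$. Replacing $Y^\dagger OY$ by $O$ costs $C_Oa$. Next replace $D+R$ by $H_1$, using Eqs.~\eqref{bounds} and \eqref{LR2}. Finally remove the outer conjugation by $Y$, using Eq.~\eqref{LR1}. Since $[H_0,H_1]=0$, what remains is $O_1(t)$.
\end{proof}

\section{Limits of the Protection}\label{AppE}

\begin{proof}[Proof of Theorem~\ref{limits}]
(a) We use the boundary argument familiar from proofs of nonintegrability~\cite{Shiraishi}. Suppose that $O$ is not a multiple of the identity. Let $k$ be the rightmost qubit of the interval on which it ever acts nontrivially. The part of $\partial_tO+i[H,O]$ that acts nontrivially on qubit $k+1$ is
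\[
\frac{iJ}2\big([\sigma^x_k,O]\,\sigma^x_{k+1}+[\sigma^y_k,O]\,\sigma^y_{k+1}\big).
\]
It must vanish, so $O$ commutes with $\sigma_k^x$ and $\sigma_k^y$ at all times. Then $O$ acts trivially on $k$, a contradiction.

(b) Take $S$ and $V$ from Appendix~\ref{AppA} with $E=0$, and put $Z(t)=K(t)We^{-iH_0t}e^{-iS(t)}$. All terms in Eq.~\eqref{exact} now have bounded range. So Eq.~\eqref{V} holds for any fixed index $\mu_1$, once $n$ is large.

Divide the matter sites into blocks of $2n$ consecutive sites. Let $\psi$ be a physical product state, in the $s^z$ and $\tau^x$ bases, with $n+1$ particles in each block. It exists because the number of blocks is even. For a block $\beta$, let $|\psi_\beta\rangle$ be the restriction of $\psi$ to its sites and their $2n+1$ adjacent links. Let $|\psi'_\beta\rangle$ be the same configuration with all matter spins flipped. The flip has $\delta M=-2$ and $\delta N=2n$, so it conserves $H_0$. Therefore
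\[
\Lambda=g\,e^{-\mu_1(4n+1)}\sum_\beta\big(|\psi'_\beta\rangle\langle\psi_\beta|+\text{H.c.}\big)
\]
commutes with $H_0$. Its terms commute with each other, and $\|\Lambda\|_{\mu_1}\le2g$.

Choose $E(t)=Z(t)[\Lambda-V(t)]Z(t)^\dagger$. It is $T$-periodic, because $Z(t+T)=Z(t)\Gamma^\dagger$ and $V$ is covariant. For $\mu_1$ large enough in terms of $\mu_0$, Eqs.~\eqref{series} and \eqref{spread} give $\|E\|_{\mu_0}\le C'(g+|h|)$, where $C'$ depends only on $\mu_0$. Take $h=0$ and $b=C'$.

With this imperfection, $U(t)=Z(t)e^{-i\Lambda t}Z(0)^\dagger$. Start from $Z(0)\psi$. At $t=\frac\pi{2g}e^{\mu_1(4n+1)}$ every block has flipped, so $e^{-i\Lambda t}\psi$ has a defect at every site. As in the proof of Theorem~\ref{dyn}(a), the unitary $Z$ changes $\sqrt\rho$ by at most $C/\sqrt n$. This gives $\rho(0)\le C/n$ and $\rho(t)\ge1-C/\sqrt n$. The example has $h=0$, which suffices for the worst case over the class~\eqref{err}.
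\end{proof}

\end{document}
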